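# ON THE EXTENT TO WHICH EXTENDERS CAN BE HIDDEN

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Suppose that $\kappa$ has cofinality $\omega$. To each precovering set $X$ the covering lemma attaches indiscernibles, and it assigns each of them to a coordinate of an extender of the core model $K$. Gitik and Mitchell [Git-Mit], building on [Git1], proved that the assignment of an $\omega$-sequence is independent of $X$, up to a finite error, provided that $\{\alpha<\kappa\mid o(\alpha)\ge\alpha^{+m}\}$ is bounded in $\kappa$ for some $m$.

Gitik [Git2] showed that the proviso is needed. From extenders on an increasing sequence $\langle\kappa_n\rangle$ he forced two precovering sets which assign one sequence to different coordinates of these extenders. The method grew into the short extenders forcings of [Git3] and [Git4]. As far as I know, it has not been determined which disagreements can occur.

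We determine them here. To a coordinate $\beta$ of an extender $E$ we attach types $tp_k(E,\beta)$, $k<\omega$. Call sequences $\langle E_n,\beta_n\rangle$ and $\langle E'_n,\beta'_n\rangle$ *equivalent* if, for every $k$, their $k$-types agree for almost all $n$.

* If two precovering sets assign the same indiscernibles to two such sequences, then these are equivalent (Theorem 5.3).
* There is no other restriction. Given $\vec E\in K$, there is one cardinal preserving extension in which every $\vec\beta\in K$ has a sequence of indiscernibles that is assigned to *every* sequence in $K$ equivalent to $(\vec E,\vec\beta)$, each time by stationarily many precovering sets (Theorem 6.3).

Thus, under the hypothesis of [Git2], the values assigned to one sequence can be cofinal in the product of the lengths. Precovering sets can also disagree about the extenders themselves. The same is true for extenders on a single cardinal with $o(\kappa)=\kappa^{+\omega}$, a case outside the scope of [Git2] (Corollary 6.4).

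The idea of identifying conditions with equal types, at the cost of one level of depth per extension, comes from [Git2]. Assignment functions with a Cohen part come from [Git3], and the forcing descends from [Git-Mag], with measures on partial functions as in [Mer]. Defining the assignment without reference to $X$ is the strategy of [Git1] and [Git-Mit]. Section 6 uses a form of the Bukovský–Dehornoy connection between Prikry forcing and iterated ultrapowers [Deh].

Throughout, there is no sharp for an inner model with a strong cardinal. So $K$ satisfies GCH, it is unchanged by set forcing, and its extenders do not overlap. "Almost all $n$" means all but finitely many, and sequences may be undefined at finitely many $n$. We write $q\ge p$ when $q$ is the stronger condition.

## 2. Types of Coordinates

Work in $K$. Fix measurable cardinals $\kappa_n$ which either increase strictly to $\kappa$ (the *increasing case*) or all equal $\kappa$ (the *constant case*). Fix a nondecreasing unbounded sequence of integers $m_n\ge2$. Fix functions $l_n:\kappa_n\to\kappa_n$ such that $l_n(\xi)$ is a successor cardinal $\ge\xi^{+m_n}$ for every infinite cardinal $\xi$. The setting of [Git2] is the increasing case with $l_n(\xi)=\xi^{+n+2}$.

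**Definition 2.1.** Let $j:K\to M$ have critical point $\kappa_n$. Suppose that $\lambda=j(l_n)(\kappa_n)$ is a cardinal and $H(\lambda)\subseteq M$. The function $E$ on $D_E=H(\lambda)$ given by
$$E(a)=\{A\subseteq\kappa_n\times V_{\kappa_n}\mid\langle\kappa_n,a\rangle\in j(A)\}$$
is called an *$n$-extender*. We write $\lambda_E$ for $\lambda$ and $j_E:K\to M_E$ for the ultrapower map.

The cardinal $\lambda_E$ is regular, and it is the natural length of $E$. A theorem of Steel and Schlutzenberg [Sch, Theorem 1.2] says that a total countably complete short extender in $K$, whose natural length is a cardinal $\lambda$ with $H(\lambda)$ contained in the ultrapower, has its trivial completion on the sequence of $K$. So every $n$-extender is on the sequence. In the increasing case it follows that $\lambda_E<\kappa$.

**Definition 2.2.** Set
$$tp_0(E,a)=E(a),\qquad tp_{k+1}(E,a)=\{tp_k(E,\langle a,b\rangle)\mid b\in D_E\}.$$
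When $E,E'$ are understood, $a\sim_ka'$ means $tp_k(E,a)=tp_k(E',a')$.

A *target* is a pair $(\vec E,\vec\beta)$, not necessarily in $K$, with $E_n$ an $n$-extender and $\beta_n\in D_{E_n}$. Two targets are *equivalent* if for every $k$ we have $\beta_n\sim_k\beta'_n$ for almost all $n$.

By GCH, $k$-types belong to $H(\kappa_n^{+k+2})$, so there are at most $\kappa_n^{+k+2}$ of them. If $a\sim_0a'$, then $a$ and $a'$ satisfy the same $\Sigma_0$ formulas.

**Lemma 2.3.** *Let $a\sim_ka'$.*

*(a) If $b=j_E(\Psi)(\kappa_n,a)\in D_E$ and $b'=j_{E'}(\Psi)(\kappa_n,a')\in D_{E'}$, then $b\sim_kb'$. Also $a\sim_ia'$ for $i<k$.*

*(b) If $k<m_n$ and $a\in H(\kappa_n^{+k+1})$, then $a=a'$.*

**Proof.** (a) Use induction on $k$. For $k=0$, $E(b)$ is computed from $E(a)$ and $\Psi$. For $k+1$, let $u\in D_E$ and pick $u'$ with $\langle a,u\rangle\sim_k\langle a',u'\rangle$. Applying $\Psi$ to the first entries gives $\langle b,u\rangle\sim_k\langle b',u'\rangle$. The other direction is symmetric. Projecting the pairs to their first entries shows that $\sim_{k+1}$ implies $\sim_k$.

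(b) Let $k=0$, and let $A\subseteq\kappa_n$ code $a$. Let $\Psi(\xi)$ be the set coded by $A\cap\xi$. Then $a=j_E(\Psi)(\kappa_n)$. This fact is recorded in $E(a)$, so $a'=j_{E'}(\Psi)(\kappa_n)=a$.

For $k+1$, let $\Psi(\xi,v)$ be a subset of $\xi^{+k+1}$ coding $v$, whenever there is one. By (a) we get codes $A\sim_{k+1}A'$ for $a$ and $a'$, both subsets of $\kappa_n^{+k+1}$. For $\xi\in A$ pick $\xi'$ with $\langle A,\xi\rangle\sim_k\langle A',\xi'\rangle$. Then $\xi'\in A'$, and $\xi'=\xi$ by induction. By symmetry $A=A'$. $\square$

For each set $x$ of ordinals fix a bijection $\epsilon_x:|x|\to x$. For $a:x\to D_E$ and $a':x\to D_{E'}$ with $|x|<\kappa_n^{+m_n}$, write $a\approx_ra'$ if $a\circ\epsilon_x\sim_ra'\circ\epsilon_x$.

**Lemma 2.4.** *Let $i<m_n$ and $i\le r$. Suppose that $a\approx_{r+1}a'$, where the domain $x$ has size at most $\kappa_n^{+i}$.*

*(a) $a\restriction y\approx_ra'\restriction y$ for every $y\subseteq x$.*

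*(b) If $b:y\to D_E$ extends $a$ and $|y|\le\kappa_n^{+i}$, then there is $b':y\to D_{E'}$ extending $a'$ with $b\approx_rb'$.*

**Proof.** Put $u=a\circ\epsilon_x$ and $u'=a'\circ\epsilon_x$.

(a) Let $z=\epsilon_x^{-1}\circ\epsilon_y\in H(\kappa_n^{+i+1})$. Pick $z'$ with $\langle u,z\rangle\sim_r\langle u',z'\rangle$. By Lemma 2.3, $z'=z$ and $u\circ z\sim_ru'\circ z$.

(b) Let $w=b\circ\epsilon_y$, $z=\epsilon_y^{-1}\circ\epsilon_x$ and $\zeta=|y|$, so that $u=w\circ z$. Pick $w',z',\zeta'$ with
$$\langle u,\langle w,z,\zeta\rangle\rangle\sim_r\langle u',\langle w',z',\zeta'\rangle\rangle.$$
By Lemma 2.3, $z'=z$ and $\zeta'=\zeta$. Hence $w'$ is a function on $\zeta$ and $u'=w'\circ z$. Take $b'=w'\circ\epsilon_y^{-1}$. $\square$

Let $Q$ be the trivial forcing or Hechler forcing, and let $\Gamma\subseteq Q$ be generic. The model $K[\Gamma]$ satisfies GCH. Each $j_E$ lifts to $K[\Gamma]$, and $H(\lambda_E)^{K[\Gamma]}\subseteq M_E[\Gamma]$. So types can also be computed in $K[\Gamma]$, and Lemmas 2.3 and 2.4 hold there with the same proofs.

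**Lemma 2.5.** *If $a\sim_ka'$ in $K$, then $a\sim_ka'$ in $K[\Gamma]$.*

**Proof.** By Lemma 2.3(a), applied to check names, it suffices to show that $Q$-names $\dot a\sim_k\dot a'$ have values with the same $k$-type.

Let $k=0$. Then $\langle\kappa_n,\dot a^\Gamma\rangle\in j_E(\dot A^\Gamma)$ iff for some $s\in\Gamma$ the set $\{\langle\xi,\dot v\rangle\mid s\Vdash\langle\check\xi,\dot v\rangle\in\dot A\}$ belongs to $E(\dot a)$.

For $k+1$, every element of $H(\lambda_E)^{K[\Gamma]}$ has a name $\dot b\in D_E$. Pick $\dot b'$ with $\langle\dot a,\dot b\rangle\sim_k\langle\dot a',\dot b'\rangle$, and apply the induction hypothesis to the canonical names for the pairs. $\square$

## 3. The Preparation Forcing

In Sections 3, 4 and 6 the ground model is $V=K[\Gamma]$, and types are computed in $V$ unless we say otherwise. In the increasing case $Q$ is trivial and $g$ is the zero function on $\omega$. In the constant case $g\in V$ is a nondecreasing unbounded function with $g(n)<m_n$. Put
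$$\mu_n=\kappa_n^{+g(n)},\qquad \mu=(\sup_n\mu_n)^+.$$
So $\mu$ is $\kappa^+$ in the increasing case and $\kappa^{+\omega+1}$ in the constant case. Fix a sequence $\vec E\in K$ of $n$-extenders. Let $j_n$ be the lifted embeddings and let $D_n=H(\lambda_{E_n})^V$.

For $d\subseteq\mu$ of size at most $\kappa_n$, let $O_n(d)$ be the set of partial functions from $d$ to $V_{\kappa_n}$ of size less than $\kappa_n$. Then $|O_n(d)|\le\kappa_n$. For $a:d\to D_n$ put
$$a^*=\{\langle j_n(\alpha),a(\alpha)\rangle\mid\alpha\in d\},\qquad U_n(a)=\{A\subseteq O_n(d)\mid a^*\in j_n(A)\}.$$
We have $a^*=j_n(\Psi)(a\circ\epsilon_d)$, where $\Psi(v)=v\circ\epsilon_d^{-1}$. So $U_n(a)$ is a $\kappa_n$-complete ultrafilter which depends only on $d$ and the $0$-type of $a\circ\epsilon_d$. Restriction to $d'\subseteq d$ projects it to $U_n(a\restriction d')$.

**Definition 3.1.** A *base* of length $\ell$ is $s=\langle\ell,\langle a_n,d_n\mid n\ge\ell\rangle,f\rangle$, where

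1. $a_n$ is a partial function from $\mu$ to $D_n$, $|a_n|\le\mu_n$ and $a_n(0)=\kappa_n$;
2. $0\in d_\ell\subseteq d_{\ell+1}\subseteq\cdots$, $d_n\subseteq\operatorname{dom}a_n$ and $|d_n|\le\kappa_n$;
3. $f:\omega\times d\to V_\kappa$, where $d=\bigcup_nd_n$.

A *stem* of level $n$ is a sequence $t=\langle\nu_\ell,\dots,\nu_{n-1}\rangle$ with $\nu_m\in O_m(d_m)$. A condition in $\mathcal P=\mathcal P(\vec E)$ is a base together with a nonempty tree $T$ of stems, such that the set of immediate successors of each node of level $n$ is in $U_n(a_n\restriction d_n)$.

**Definition 3.2.** A base $s'$ *extends* $s$ if they have the same length, $a'_n\supseteq a_n$, $d'_n\cap d=d_n$ and $f'\supseteq f$. We write $q\ge^*p$ if the base of $q$ extends that of $p$ and $t\restriction d^p\in T^p$ for all $t\in T^q$. Here stems are restricted entrywise.

For a stem $t=\langle\nu_\ell,\dots,\nu_{n-1}\rangle$, let $s^\frown t$ be the base of length $n$ obtained as follows. Discard $a_m,d_m$ for $m<n$. For $\ell\le m<n$ and $\alpha\in\operatorname{dom}\nu_m$, overwrite $f(m,\alpha)$ by $\nu_m(\alpha)$. For $t\in T^p$, the condition $p^\frown t$ has this base and the part of $T^p$ above $t$. Finally, $q\ge p$ if $q\ge^*p^\frown t$ for some $t\in T^p$.

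The order is transitive, since $q\ge^*p$ implies $q^\frown t\ge^*p^\frown(t\restriction d^p)$. Pulling back the tree of $p$ turns any base extending that of $p$ into a direct extension of $p$. In particular:

* any $\alpha<\mu$ can be added to $d$ by a direct extension;
* for any $\vec u\in\prod D_n$, a new coordinate $\alpha$ with $a_n(\alpha)=u_n$ for all $n\ge\ell$ can be added to $d_\ell$;
* a $\le^*$-increasing sequence of fewer than $\kappa_\ell$ conditions of length $\ell$ has a $\le^*$-upper bound.

A generic $G$ gives a function
$$F=\bigcup\{f^p\restriction(\ell^p\times d^p)\mid p\in G\}:\omega\times\mu\to V_\kappa.$$
Put $F_\alpha=\langle F(n,\alpha)\mid n<\omega\rangle$ and $\vec c=F_0$. By density, $\vec c$ is eventually an increasing sequence of cardinals $c_n<\kappa_n$, cofinal in $\kappa$.

**Lemma 3.3.** *Let $\mathcal O\subseteq\mathcal P$ be dense open and let $p\in\mathcal P$. There are $q\ge^*p$ and $n$ such that $q^\frown t\in\mathcal O$ for all $t\in T^q$ of level $n$.*

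**Proof.** We extend the base of $p$ in steps $n=\ell,\ell+1,\dots$. Step $n$ and the later steps leave $a_m,d_m$ unchanged for $m<n$. So the set of stems of level $n$ is fixed from step $n$ on. List these stems in length at most $\kappa_n$.

Suppose that we reach $t$ with current base $s$. If some $q\in\mathcal O$ has a base extending $s^\frown t$, choose one. Replace $a_m,d_m$ for $m\ge n$ by those of $q$, and extend $f$ by the values of $f^q$ at the new coordinates. The resulting base $s'$ extends $s$, and $s'^\frown t$ is the base of $q$. Take unions at limits. Level $m$ is altered at most $\kappa_m$ times, so the size bounds are kept.

Let $s^*$ be the final base. Call $t$ *$0$-good* if some member of $\mathcal O$ has base $s^{*\frown}t$. By the construction and openness, this holds as soon as some member of $\mathcal O$ has a base extending $s^{*\frown}t$. Call $t$ of level $n$ *$(k+1)$-good* if $t^\frown\nu$ is $k$-good for almost all $\nu$, in the sense of the level $n$ ultrafilter of $s^*$.

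Take a direct extension of $p$ with base $s^*$. If the empty stem is $k$-good, shrink the tree so that each node of level $\ell+k$ is $0$-good and the tree above it lies inside the tree of a witness. This gives $q$. Otherwise countable completeness lets us shrink the tree so that no node is $k$-good for any $k$. That is impossible, because the resulting condition has an extension in $\mathcal O$. $\square$

**Lemma 3.4.** *$\mathcal P$ adds no bounded subsets of $\kappa$ and preserves the cardinals $\le\mu$. In the increasing case it preserves all cardinals and GCH.*

**Proof.** Apply Lemma 3.3 to the conditions deciding a statement, and shrink the tree so that all nodes of level $n$ decide it the same way. This gives a direct extension deciding the statement. Since $\ell$ may be taken large, the closure of $\le^*$ shows that no bounded subsets of $\kappa$ are added.

Similarly, the range of a function from some $\eta<\kappa$ to the ordinals is covered by a ground model set of size $\kappa$. As $\kappa$ is singular in the extension, $\kappa^+$ is preserved.

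In the increasing case $|\mathcal P|=\kappa^+$, so only $2^\kappa$ needs attention. Let $\dot A$ name a subset of $\kappa$. For densely many $q$, each $\dot A\cap\kappa_n$ is decided by all the $q^\frown t$ of some level. So the value of $\dot A$ is determined by $G$, some $q$, and a ground model function from $\omega\times T^q$ to $V_\kappa$. There are only $\kappa^+$ such pairs.

Now consider the constant case. Say that $q,q'$ *agree* if they have the same length, $f^q\cup f^{q'}$ is a function, and $d^q_n\cap d^{q'}=d_n^{q'}\cap d^q$ for all $n$. By the $\Delta$-system lemma, among any $\kappa^{++}$ conditions two agree. If $q,q'$ agree and $a_n^q\supseteq a^{q'}_n$ for all $n$, then they are compatible.

Let $k\ge1$, let $\dot h$ name a function from $\kappa^{+k}$ to the ordinals, and let $p$ have length $\ell$ with $g(\ell)\ge k$. We enlarge the functions $a_n$ of $p$ and change nothing else. Treat the $\xi<\kappa^{+k}$ in turn. As long as possible, choose an extension $q$ of the current condition which decides $\dot h(\xi)$ and agrees with no condition chosen earlier for $\xi$. Then replace $a_n$ by $a_n^q$ for $n\ge\ell^q$. Take unions at limits.

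At most $\kappa^+$ conditions are chosen for each $\xi$. So there are at most $\kappa^{+k}\le\mu_\ell$ steps, and we end with a condition $p^*$. Any $q\ge p^*$ deciding $\dot h(\xi)$ agrees with some $q'$ chosen for $\xi$, and hence is compatible with it. Thus $p^*$ forces the range of $\dot h$ into a ground model set of size $\kappa^{+k}$. It follows that every $\kappa^{+k+1}$, and also $\mu$, remains regular. $\square$

## 4. The Projection

We pass to the model $W=V[F]$, in which the functions $a_n$ are forgotten. Let $\vec E'\in K$ be a second sequence of $n$-extenders.

**Definition 4.1.** For $p\in\mathcal P(\vec E)$ and $p'\in\mathcal P(\vec E')$, write $p\longleftrightarrow p'$ if

1. they have the same $\ell$, $d_n$, $f$, $T$ and $\operatorname{dom}a_n$;
2. for every $k$, $a^p_n\approx_{g(n)+k}a_n^{p'}$ for almost all $n$.

**Lemma 4.2.** *Let $q\in\mathcal P(\vec E)$. For almost all $n$ let $a_n\subseteq a^q_n$, and let $a'_n$ be a function into $H(\lambda_{E'_n})$ with the same domain and with $a'_n(0)=\kappa_n$. Suppose that for every $k$, $a_n\approx_{g(n)+k}a'_n$ for almost all $n$. Then there are $t\in T^q$ and $q'\in\mathcal P(\vec E')$ such that $q^\frown t\longleftrightarrow q'$ and $a'_n\subseteq a_n^{q'}$ for all $n\ge\ell^{q'}$.*

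**Proof.** Choose $n_0\ge\ell^q$ and integers $r_n>g(n)$, for $n\ge n_0$, such that $r_n-g(n)\to\infty$ and $a_n\approx_{r_n+1}a'_n$. Lemma 2.4(b) gives $b'_n\supseteq a'_n$ with $a_n^q\approx_{r_n}b'_n$. By Lemma 2.4(a), $a^q_n\restriction d_n^q\approx_0b'_n\restriction d^q_n$, so these two functions give the same ultrafilter. Take any $t\in T^q$ of level $n_0$, and obtain $q'$ from $q^\frown t$ by replacing each $a_n^q$ with $b'_n$. $\square$

**Lemma 4.3.** *If $p\longleftrightarrow p'$, then $p$ and $p'$ force the same statements about $V[F]$ whose parameters are $F$ and elements of $V$.*

**Proof.** Let $q\ge p$. Lemma 4.2, applied to $a^p_n$ and $a_n^{p'}$, gives $q^*\ge q$ and $q'\longleftrightarrow q^*$ with $a_n^{q'}\supseteq a_n^{p'}$. The stem witnessing $q^*\ge p$ also witnesses $q'\ge p'$. The same holds with the two sides exchanged.

Order the pairs of equivalent conditions coordinatewise. By the previous paragraph, a generic set of pairs generates generic filters for both $\mathcal P(\vec E)$ and $\mathcal P(\vec E')$. They give the same $F$. If $p$ forced a statement and $p'$ did not, we could extend $(p,p')$ to a pair forcing opposite statements about the same model. $\square$

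Let $\mathcal B$ be the complete subalgebra of the completion of $\mathcal P$ generated by the Boolean values $\|\dot F(n,\alpha)=v\|$. Each element of $\mathcal B$ is built from these by complements and joins. So its membership in the generic filter is a statement about $F$ with a parameter in $V$, and $W=V[G\cap\mathcal B]$.

**Lemma 4.4.** *$W$ has the same cardinals as $K$ and the same bounded subsets of $\kappa$ as $V$. In the increasing case it satisfies GCH.*

**Proof.** By Lemma 4.3, equivalent conditions of $\mathcal P$ have the same projection to $\mathcal B$. The class of $p$ is determined by the data in 4.1(1) and the $(g(n)+n)$-types of the sequences $a_n\circ\epsilon_{\operatorname{dom}a_n}$. By GCH there are at most $\mu$ possibilities. So $\mathcal B$ has a dense subset of size at most $\mu$, and it preserves the cardinals above $\mu$. Lemma 3.4 and the countable chain condition of $Q$ give the rest. $\square$

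## 5. Assignments Made by Precovering Sets

In this section the universe is any model with core model $K$ in which $\operatorname{cf}\kappa=\omega$. Types, and the sets $V_{\kappa_n}$, are computed in $K$.

We recall what is needed from [Git-Mit, §1]; see also the statement of the covering lemma in [Git2]. A *precovering set* is an $X\prec H_\tau$, with $\tau\ge(2^\kappa)^+$, such that ${}^\omega X\subseteq X$, $|X|<\kappa$ and $X$ is cofinal in $\kappa$. Let $\pi$ be the inverse of its transitive collapse, and denote $\pi$-preimages by bars.

The collapse $\bar K$ of $X\cap K$ is an initial segment of an iterate of $K$. As in [Git-Mit], indiscernibles are considered when this iteration drops to a mouse. Let $\bar m$ be the model reached when the extenders with critical point below $\bar\kappa$ have been applied.

An ordinal $c$ is a *principal indiscernible* if $\bar c$ is one of these critical points, beyond the last drop. Let $\bar m_c$ be the model at that stage and let $\bar i_c:\bar m_c\to\bar m$ be the iteration map. We use three facts.

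* **(C1)** Every subset of $\bar K|\bar\kappa$ in $\bar K$ belongs to $\bar m$. If the principal indiscernibles $c_n$ are cofinal in $\kappa$, then $\bar m$ is the direct limit of the $\bar m_{c_n}$.
* **(C2)** There is a function $h^X\in K$ such that $z\in h^X[c]$ whenever $z\in X\cap K|\kappa$ and $\bar z\in\operatorname{ran}\bar i_c$.
* **(C3)** (Weak covering.) $(\kappa^{+i})^K$ has uncountable cofinality for $1\le i<\omega$.

Fix cardinals $c_n<\kappa_n$ increasing to $\kappa$, and put $D^c_n=H(l_n(c_n))^K$.

**Definition 5.1.** Let $\vec b\in\prod D^c_n$. We say that $X$ *assigns $\vec b$ to the target $(\vec E,\vec\beta)$ along $\vec c$* if $\vec l,\vec c,\vec b,\vec E,\vec\beta\in X$ and, for almost all $n$:

1. $c_n$ is a principal indiscernible, and the extender applied at $\bar c_n$ has length at least $\pi^{-1}(l_n(c_n))$;
2. its restriction $e_n$ to $\bar D^c_n$, written as in Definition 2.1, belongs to $\bar m_{c_n}$;
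3. $\bar i_{c_n}(e_n)=\bar E_n$ and $\bar i_{c_n}(\bar b_n)=\bar\beta_n$.

So $c_n$ is an indiscernible for an extender beginning with $E_n$, and $b_n$ is the accompanying indiscernible for its coordinate $\beta_n$.

In this situation let $\sigma_n=\pi\circ\bar i_{c_n}\circ\pi^{-1}$ on $X\cap D^c_n$, and let $R_n$ be its range. Call a sequence $\vec z$ *tame* if there is a function $\Psi\in K$ with $z_n\in\Psi[c_n]$ for almost all $n$. Tameness does not refer to $X$.

**Lemma 5.2.** *Suppose that $X$ is as in Definition 5.1.*

*(a) For almost all $n$, $\sigma_n$ is an $\in$-isomorphism onto $R_n\prec(D_{E_n},\in,E_n)$.*

*(b) For almost all $n$, if $b\in X\cap D^c_n$ and $A\in R_n$ is a subset of $\kappa_n\times V_{\kappa_n}$, then $\langle c_n,b\rangle\in A$ iff $A\in E_n(\sigma_n(b))$.*

*(c) Let $k\ge1$, and let $\vec z\in X$ with $z_n\in H(\kappa_n^{+k})^K$. Then $\vec z$ is tame iff $z_n\in R_n$ for almost all $n$.*

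**Proof.** Since $\bar i_{c_n}(e_n)=\bar E_n$, the map $\bar i_{c_n}$ sends $\bar c_n$ to $\bar\kappa_n$ and embeds $(\bar D^c_n,\in,e_n)$ elementarily into $(\bar D_{E_n},\in,\bar E_n)$. This gives (a).

For (b), write $\bar A=\bar i_{c_n}(A_0)$. The later critical points lie above the length of $e_n$. So $\langle\bar c_n,\bar b\rangle\in\bar A$ iff $A_0\in e_n(\bar b)$. Now apply $\bar i_{c_n}$ and $\pi$.

For (c), first let $\Psi\in X\cap K$ map $\kappa$ into $\bigcup_nH(\kappa_n^{+k})^K$. Then $\bar\Psi\in\bar m$. In the increasing case this is (C1). In the constant case it holds because $\Psi\in D_{E_n}$ for large $n$. Hence $\bar\Psi\in\operatorname{ran}\bar i_{c_n}$ for almost all $n$.

If $\vec z$ is tame, then by elementarity such a $\Psi$ witnesses it, and $z_n=\Psi(\xi_n)$ with $\xi_n\in X\cap c_n$. So $\bar z_n\in\operatorname{ran}\bar i_{c_n}$, and $z_n\in R_n$, for almost all $n$.

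Conversely, let $z_n\in R_n$ for almost all $n$. In the increasing case $\vec z$ is tame by (C2). In the constant case, (C3) and induction on $k$ show that countable subsets of $H(\kappa^{+k})^K$ are covered by sets of size $\kappa$ in $K$. So some $\Psi$ as above has all the $z_n$ in its range. Let $\xi_n$ be least with $\Psi(\xi_n)=z_n$. For almost all $n$ we have $\bar\xi_n\in\bar\kappa\cap\operatorname{ran}\bar i_{c_n}=\bar c_n$. $\square$

**Theorem 5.3.** *If precovering sets $X$ and $Y$ assign the same $\vec b$, along $\vec c$, to targets $(\vec E,\vec\beta)$ and $(\vec E',\vec\beta')$, then these targets are equivalent.*

**Proof.** We define the types of $\vec b$ without mentioning a precovering set.

A *formal $0$-type* at level $n$ is a nonempty set in $K$ of subsets of $\kappa_n\times V_{\kappa_n}$. A *formal $(k+1)$-type* is a nonempty set in $K$ of formal $k$-types. A *$k$-sequence* is a tame sequence $\vec t$ in which $t_n$ is a formal $k$-type at level $n$.

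Define by induction on $k$ when $\vec b\in\prod D^c_n$ *realizes* a $k$-sequence $\vec t$. For $k=0$ we require, for every tame sequence of sets $A_n\subseteq\kappa_n\times V_{\kappa_n}$, that
$$\langle c_n,b_n\rangle\in A_n\iff A_n\in t_n\qquad\text{for almost all }n.$$
For $k+1$ we require:

(i) for every $\vec b'\in\prod D_n^c$, the sequence of pairs $\langle b_n,b'_n\rangle$ realizes some $k$-sequence $\vec s$ with $s_n\in t_n$ for almost all $n$;

(ii) every $k$-sequence $\vec s$ with $s_n\in t_n$ for almost all $n$ is realized by such a sequence of pairs.

*Claim 1. Two $k$-sequences $\vec t,\vec t'$ realized by $\vec b$ agree for almost all $n$.*

Otherwise we may assume that $t_n\not\subseteq t'_n$ infinitely often. Let $s_n$ be the $<_K$-least element of $t_n\setminus t'_n$ if there is one, and of $t_n$ if not. Then $\vec s$ is tame, since $c_n$ is closed under pairing.

For $k=0$ we get $\langle c_n,b_n\rangle\in s_n$, and hence $s_n\in t'_n$, for almost all $n$. This is a contradiction. For $k>0$, use (ii) for $\vec t$ and then (i) for $\vec t'$. We obtain one sequence of pairs realizing both $\vec s$ and some $\vec s'$ with $s'_n\in t'_n$ for almost all $n$. By induction $s_n=s'_n$ for almost all $n$, again a contradiction.

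*Claim 2. Every $\vec b\in X\cap\prod D^c_n$ realizes the sequence $t_n=tp_k(E_n,\sigma_n(b_n))$.*

For large $n$ the function $a\mapsto tp_k(E_n,a)$ is definable over $(D_{E_n},\in,E_n)$. So $t_n\in R_n$. By countable closure $\vec t\in X$, and by Lemma 5.2(c) it is a $k$-sequence.

Realization is definable in $H_\tau$ from parameters in $X$. So it suffices to verify its clauses for $\vec A,\vec b',\vec s\in X$. For $k=0$ use Lemma 5.2(c) and (b). For $k+1$, clause (i) is the induction hypothesis. In clause (ii), $s_n\in R_n$ for almost all $n$ by Lemma 5.2(c). By Lemma 5.2(a) there is then $b'_n\in X\cap D_n^c$ with $s_n=tp_k(E_n,\sigma_n(\langle b_n,b'_n\rangle))$. The sequence $\vec b'$ is in $X$, and the induction hypothesis applies.

Claim 2 holds for $Y$ as well, so Claim 1 finishes the proof. $\square$

By Lemma 2.3(b), the theorem leaves no ambiguity when $\beta_n<\kappa_n^{+k}$ for a fixed $k$, in accordance with [Git-Mit].

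## 6. Elementary Submodels in the Projection

We return to $V=K[\Gamma]$ and $W=V[F]$. Say that $\vec b$ is *stationarily assigned* to a target if the following holds for every regular uncountable $\chi<\kappa$ and all sufficiently large regular $\tau$. The set of $X\prec H_\tau$ with $|X|=\chi$ and ${}^{<\chi}X\subseteq X$ which assign $\vec b$ to the target along $\vec c$ is stationary.

**Lemma 6.1.** *Let $p\in\mathcal P(\vec E)$ and $\alpha\in d^p$. Suppose that $\vec\beta\in K$ and $a^p_n(\alpha)=\beta_n$ for almost all $n$. Then $p$ forces that in $W$ the sequence $F_\alpha$ is stationarily assigned to $(\vec E,\vec\beta)$.*

**Proof.** Fix $\chi$ and a large $\tau$. Let $p_0\ge p$ have length $\ell$ with $\kappa_\ell>\chi$. Let $\dot{\mathfrak A}$ be a $\mathcal B$-name for an expansion of $(H_\tau,\in)$ in a countable language. We find $r\ge p_0$ forcing that some $X\prec\mathfrak A$ is as required. The set $X$ will be built so that its covering iteration can be written down.

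*Step 1: the model.* We use [Sch, Lemma 2.3] in the following form. If $\theta>\chi$ is regular and $z\in K|\theta$, then there is a finite parameter $q$ such that the $\Sigma_1$-hull $N$ of $\chi\cup\{q\}$ in $K|\theta$ contains $z$, and its collapse $\mathfrak n$ is an initial segment of $K$ with $\rho_1(\mathfrak n)=\chi$.

Take regular $\theta\gg\tau'\gg\tau$. Let $z$ code $K|\tau'$ and $Q$-names for all the objects mentioned so far.

The hull $N$ is closed under $<\chi$-sequences in $K$. Indeed, such a sequence is obtained by applying the $\Sigma_1$ Skolem function to a sequence in $K|\chi\subseteq N$, and the witnesses are bounded below $\theta$.

Put $N^*=N[\Gamma]$. Since $Q\subseteq N$ is c.c.c., $N^*\cap K=N$ and $N^*$ is closed under $<\chi$-sequences in $V$. Also $N^*\cap H(\tau')\prec H(\tau')$.

*Step 2: the condition.* Using this closure, build a $\le^*$-increasing sequence $\langle p_i\mid i<\chi\rangle$ of members of $N^*$. Arrange that each set in $N^*$ which is $\le^*$-dense above some $p_i$ contains a later $p_{i'}$. Let $r$ be a $\le^*$-upper bound, and let $G\ni r$ be generic.

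Choose $\langle\nu_n\mid n\ge\ell\rangle$ such that $r^\frown\langle\nu_\ell,\dots,\nu_{n-1}\rangle\in G$ for all $n$. Put
$$t^n_i=\langle\nu_\ell,\dots,\nu_{n-1}\rangle\restriction d^{p_i},\qquad N^*_n=\{\Psi(t^n_i)\mid\Psi\in N^*,\ i<\chi\},\qquad N_n=N^*_n\cap K.$$
These models increase with $n$, and $N_\ell=N$. They are $\Sigma_0$-elementary, since $N^*$ contains the needed Skolem functions. Let $N_\omega=\bigcup_nN_n$. Write $a_{n,i}$ for $a^{p_i}_n\restriction d^{p_i}_n$. The choice of the $p_i$ gives:

(1) If a name in $N^*$ has its value in $K|\tau$, then this value is in $N_\omega$.

(2) Every $u\in N^*\cap D_n$ equals $a_{n,i}(\gamma)$ for some $i$ and some $\gamma\in N$.

(3) If $A\in N^*_n\cap U_n(a_{n,i})$, then $\nu_n\restriction d^{p_i}\in A$.

Here (1) follows from Lemma 3.3, and (2) holds because a new coordinate can always be added. For (3), write $A=\Psi(t^n_{i'})$ with $i'\ge i$, where all values of $\Psi$ lie in $U_n(a_{n,i})$. Above $p_{i'}$ it is $\le^*$-dense that each successor $\nu$ of each node $t$ of level $n$ satisfies $\nu\restriction d^{p_i}\in\Psi(t\restriction d^{p_{i'}})$.

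*Step 3: $N_{n+1}$ is the ultrapower of $N_n$ by $E_n$.* Let
$$Z^*=\{j_n(\Psi)(\beta)\mid\Psi\in N^*_n,\ \beta\in N^*_n\cap D_n\}.$$
We claim that $Z^*$ consists exactly of the elements $j_n(\Psi)(a_{n,i}^*)$ with $\Psi\in N_n^*$.

Each $a_{n,i}^*$ is in $Z^*$, since it is obtained from an enumeration $u_i\in N^*\cap D_n$ of $a_{n,i}$ as in Section 3. Conversely, let $\beta\in N_n^*\cap D_n$. Each $T^{p_i}$ has at most $\kappa_n$ nodes of level $n$, so $\beta=u(\xi)$ for some $u\in N^*\cap D_n$ and $\xi\in N_n\cap\kappa_n$. By (2), $u=a_{n,i}(\gamma)$ for some $i$ and $\gamma\in N$. Then $\beta=j_n(\Psi)(a_{n,i}^*)$, where $\Psi(\nu)=\nu(\gamma)(\xi)$. This proves the claim.

By (3), the map
$$\varrho_n:\ j_n(\Psi)(a_{n,i}^*)\longmapsto\Psi(\nu_n\restriction d^{p_i})$$
is a well defined isomorphism of $Z^*$ onto $N^*_{n+1}$, and it respects $K$ and its extender sequence. It sends $j_n(z)$ to $z$. For $\gamma\in N\cap d^{p_i}_n$, it sends $a_{n,i}(\gamma)$ to $\nu_n(\gamma)=F(n,\gamma)$. Applying this to the $u_i$, we also get:

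(4) Every element of $N^*_{n+1}$ is $\Psi(F(n,\gamma))$ for some $\Psi\in N_n^*$ and $\gamma\in N$.

The part of $Z^*$ in $j_n(K)$ is
$$Z=\{j_n(\Psi)(\beta)\mid\Psi\in N_n,\ \beta\in N_n\cap D_{E_n}\}.$$
This is trivial if $Q$ is trivial. In general, each element of $N_n^*$ is the value of a function in $N^*$ at an ordinal in $N_n$, so it has a $Q$-name in $N_n$. Suppose that $j_n(\Psi)(\beta)\in j_n(K)$. Take such names $\dot\Psi$ and $\dot\beta\in D_{E_n}$, and a condition $s\in\Gamma$ deciding the value. The value is then $j_n(\Psi')(\dot\beta)$, where $\Psi'(\dot v)$ is the value that $s$ forces for $\dot\Psi(\dot v)$. Clearly $\Psi'\in N_n$.

Let $\pi_n:\mathfrak n_n\to N_n$ be the inverse of the collapse, for $\ell\le n\le\omega$, and let $e_n=\pi_n^{-1}(E_n)$. The structure $Z$ is canonically isomorphic to $\mathrm{Ult}_0(\mathfrak n_n,e_n)$. Therefore
$$\mathfrak n_{n+1}=\mathrm{Ult}_0(\mathfrak n_n,e_n),$$
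with ultrapower map $\pi_{n+1}^{-1}\circ\pi_n$. Moreover $\pi_{n+1}(b)=\varrho_n(\pi_n(b))$ for $b\in\operatorname{dom}e_n$. Hence, for almost all $n$,
$$\pi_{n+1}(\operatorname{crit}e_n)=c_n,\qquad\pi_{n+1}(\operatorname{dom}e_n)=D^c_n,\qquad\pi_{n+1}(\pi_n^{-1}(\beta_n))=F(n,\alpha).\tag{5}$$
The middle equation holds because $D_{E_n}$ is the value at $\kappa_n$ of the $j_n$-image of $\xi\mapsto H(l_n(\xi))^K$.

The index of $e_n$ is below $\pi_{n+1}^{-1}(\kappa_n)\le\operatorname{crit}e_{n+1}$. So we have a normal iteration of $\mathfrak n$ with direct limit $\mathfrak n_\omega$, and (5) remains true with $\pi_\omega$ in place of $\pi_{n+1}$.

*Step 4: the precovering set.* Let $X$ consist of those elements of $H_\tau^W$ which are values of $\mathcal B$-names in $N^*$. Then $X\in W$, $X\prec\mathfrak A$ and $|X|=\chi$. A $<\chi$-sequence of names from $N^*$ which lies in $W$ is in $V$ by Lemma 4.4, and hence in $N^*$. So ${}^{<\chi}X\subseteq X$ in $W$. Since $\vec c\in X$, it is a precovering set.

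By (1) and (4), $X\cap K=N_\omega\cap K|\tau$. Thus $\bar K$ is an initial segment of $\mathfrak n_\omega$, and $\pi$ agrees with $\pi_\omega$ on it.

Each $e_n$ is on the sequence of $\mathfrak n_n$. By coherence, its index is the first place where $\mathfrak n_n$ differs from $\bar K$. Now $\mathfrak n$ is an initial segment of $K$ on which $e_\ell$ is total, and $\rho_1(\mathfrak n)=\chi<\operatorname{crit}e_\ell$. So the comparison of $K$ with $\bar K$ begins by dropping to $\mathfrak n$, in degree $0$. It then applies exactly $e_\ell,e_{\ell+1},\dots$.

Consequently $\bar m=\mathfrak n_\omega$, and for almost all $n$ we have $\bar m_{c_n}=\mathfrak n_n$ and $\bar i_{c_n}=\pi_\omega^{-1}\circ\pi_n$. By (5), $X$ assigns $F_\alpha$ to $(\vec E,\vec\beta)$ along $\vec c$. $\square$

Call two targets *$g$-equivalent* if for every $k$ we have $\beta_n\sim_{g(n)+k}\beta'_n$ in $V$ for almost all $n$.

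**Lemma 6.2.** *Let $G\subseteq\mathcal P(\vec E)$ be generic, and let $\vec\beta\in K\cap\prod D_{E_n}$. There is $\alpha$ such that, in $W$, $F_\alpha$ is stationarily assigned to every target in $K$ which is $g$-equivalent to $(\vec E,\vec\beta)$.*

**Proof.** By density there are $p\in G$ and $0\ne\alpha\in d^p$ with $a_n^p(\alpha)=\beta_n$ for all $n\ge\ell^p$. Let $(\vec E',\vec\beta')\in K$ be $g$-equivalent to $(\vec E,\vec\beta)$, and let $q\ge p$.

By Lemma 2.3(a), the functions $\{\langle0,\kappa_n\rangle,\langle\alpha,\beta_n\rangle\}$ and $\{\langle0,\kappa_n\rangle,\langle\alpha,\beta'_n\rangle\}$ satisfy the hypothesis of Lemma 4.2. So there are $t$ and $q'\in\mathcal P(\vec E')$ with $q^\frown t\longleftrightarrow q'$ and $a_n^{q'}(\alpha)=\beta'_n$ for almost all $n$.

By Lemma 6.1 for $\vec E'$, the condition $q'$ forces that in $V[F]$ the sequence $F_\alpha$ is stationarily assigned to $(\vec E',\vec\beta')$. By Lemma 4.3, so does $q^\frown t$. As $q$ was arbitrary, $p$ forces it. $\square$

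**Theorem 6.3.** *Let $\vec E\in K$ be a sequence of $n$-extenders, in either the increasing or the constant case. There is a cardinal preserving generic extension $W$ of $K$, containing a sequence $\vec c$, with the following property. For every $\vec\beta\in K\cap\prod D_{E_n}$ there is $\vec b$ such that, for every target $(\vec E',\vec\beta')\in K$, the following are equivalent:*

*(a) $(\vec E',\vec\beta')$ is equivalent to $(\vec E,\vec\beta)$ in $K$;*

*(b) some precovering set assigns $\vec b$ to $(\vec E',\vec\beta')$ along $\vec c$;*

*(c) $\vec b$ is stationarily assigned to $(\vec E',\vec\beta')$.*

*In the increasing case $W$ satisfies GCH and has no new bounded subsets of $\kappa$.*

**Proof.** In the increasing case $g=0$, so equivalence is $g$-equivalence.

In the constant case let $Q$ be Hechler forcing, and let $h\in V$ be increasing and eventually dominate every function in $K$. Put
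$$g(n)=\min\bigl(m_n-1,\ |\{k\mid h(k)\le n\}|\bigr).$$
If $r\in K$ tends to infinity, then $r(n)\ge2g(n)$ for almost all $n$. For equivalent targets in $K$, the largest $r(n)\le n$ with $\beta_n\sim_{r(n)}\beta'_n$ in $K$ is such a function. So these targets are $g$-equivalent, by Lemma 2.5.

Force with $\mathcal P(\vec E)$ and let $W=V[F]$. Lemma 4.4 gives the preservation statements. Given $\vec\beta$, take $\vec b=F_\alpha$ from Lemma 6.2. That lemma shows that (a) implies (c), and (c) trivially implies (b). In particular some precovering set assigns $\vec b$ to $(\vec E,\vec\beta)$. So (b) implies (a), by Theorem 5.3 applied in $W$. $\square$

**Corollary 6.4.** *Suppose that in $K$ one of the following holds:*

*(I) $\operatorname{cf}\kappa=\omega$, and $\{\alpha<\kappa\mid o(\alpha)\ge\alpha^{+m}\}$ is unbounded in $\kappa$ for every $m$;*

*(II) $o(\kappa)\ge\kappa^{+\omega}$.*

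*Then $K$ contains sequences of the following objects: cardinals $\kappa_n$, increasing to $\kappa$ under (I) and equal to $\kappa$ under (II); sets $\mathcal E_n$ of $\kappa_n^{+n+4}$ extenders on $\kappa_n$; extenders $E_n\in\mathcal E_n$ of length $\kappa_n^{+n+3}$; and unbounded sets $S_n\subseteq\kappa_n^{+n+3}$. In a cardinal preserving extension with no new bounded subsets of $\kappa$, there are $\vec c$ and $\vec b$ such that*

*(a) $\vec b$ is stationarily assigned to $(\vec E,\vec\gamma)$ for every $\vec\gamma\in K\cap\prod S_n$;*

*(b) $\vec c$ is stationarily assigned to $(\vec E',\vec\kappa)$ for every $\vec E'\in K\cap\prod\mathcal E_n$.*

**Proof.** Choose $\kappa_n$ with $o(\kappa_n)\ge\kappa_n^{+n+5}$. Let $m_n=n+3$ and $l_n(\xi)=\xi^{+n+3}$. Fix $n$ and put $\lambda=\kappa_n^{+n+3}$. There is $j:K\to M$ with critical point $\kappa_n$ and $H(\lambda^+)\subseteq M$. Let $E$ be the derived $n$-extender, and let $k:M_E\to M$ be the factor map. It is the identity on $\lambda+1$.

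We count the $n$-extenders by Solovay's argument. Suppose that some $z\subseteq\lambda$ lies in no ultrapower by an $n$-extender. This property of $z$ is first order over $H(\lambda^+)$, so $M$ has such a set. By elementarity $M_E$ believes that some $z'$ has the property. Since $k(z')=z'$, the set $z'$ has it in $M$, and hence in $K$. This contradicts $z'\in M_E$.

Each of these ultrapowers contains only $\lambda$ subsets of $\lambda$. So there are $\lambda^+$ many $n$-extenders, whereas there are fewer than $\lambda$ many $n$-types. Choose a set $\mathcal E_n$ of $\lambda^+$ extenders $E'$ with the same $tp_n(E',\kappa_n)$. Choose $E_n\in\mathcal E_n$, and an unbounded $S_n\subseteq\lambda$ on which $tp_n(E_n,\cdot)$ is constant.

Let $Q$ be trivial. Take $g=0$ under (I) and $g(n)=\lfloor n/2\rfloor$ under (II). The targets in (a) are pairwise $g$-equivalent, and so are those in (b). Apply Lemmas 4.4 and 6.2. A sequence assigned to $(\vec E',\vec\kappa)$ agrees with $\vec c$ for almost all $n$, which gives (b). $\square$

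Hypothesis (I) is that of [Git2], and its unboundedness requirement is necessary by [Git-Mit].

Two points are not settled here. Theorem 5.3 applies to all targets, while its converse is proved for targets in $K$. Also, in the constant case the single model of Theorem 6.3 contains a Hechler real. For any one pair of equivalent targets in $K$ this real can be omitted, by choosing $g\in K$ slow enough. I do not know whether one cardinal preserving extension without new reals can serve all pairs at once.
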